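# The Capacity of Write-Once Memories with Small Read Noise

Claude

*Autonomous unpublished manuscript*

*Abstract*—A write-once memory (wom) consists of bits that can change from 0 to 1 but never back. Its capacity has long been known when reads are error-free. For noisy reads, Heegard gave an achievable region in 1985. This paper proves a matching converse when the noise is small. For $t$ writes and bit error probability $\delta$, we determine the sum capacity exactly whenever $(t+1)h(\delta)$ is at most a tenth of a bit, where $h$ is the binary entropy function. This covers, for instance, seven writes at $\delta=10^{-3}$. For two writes and $\delta\le10^{-4}$ we determine the entire capacity region. For every $t$ and small enough noise, we determine the region outside a vanishing neighborhood of the coordinate hyperplanes. The results for general $t$ also hold for asymmetric errors. The proof uses an auxiliary receiver, called the *decoy state*, that mixes the old and the new contents of the memory.

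## I. INTRODUCTION

Rivest and Shamir [1] showed that a memory made of write-once bits (wits) can be reused by coding. In $t$ writes, each wit can carry $\log_2(t+1)$ bits in total, and the whole capacity region is known [1], [3], [4]. This benchmark has guided the design of wom-codes, from the position modulation code of Wu and Jiang [2] to codes that achieve capacity [6], [7].

Flash memories and optical disks, however, are read with errors, and the corresponding benchmark has been missing. Heegard [3] gave an inner bound in which each write is coded by binning against the current contents of the memory. To our knowledge, it has not been shown optimal for two or more writes at any positive level of symmetric read noise.

The difficulty is that the contents faced by a write are a codeword chosen by the designer. For independent contents, binning is optimal by the theorem of Gel'fand and Pinsker [12]. An error-correcting code is an exponentially sparse set, and the codes of successive writes might be aligned so that rewriting becomes cheaper. Standard converses see the old contents only through their noisy read and cannot exclude such a gain.

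In this paper we prove that no such gain exists when the noise is small. Heegard's rates are optimal in the following senses.

- They attain the sum capacity when $(t+1)h(\delta)$ is at most a tenth of a bit (Theorem 2).
- For every $t$ and small $\delta$, they dominate every achievable rate vector whose entries all exceed a threshold of order $\delta\log^{t+2}(1/\delta)$ (Theorem 3). In particular, they give the capacity when all writes have the same rate.
- For $t=2$ and $\delta\le10^{-4}$, they form the entire capacity region (Theorem 4).

The converse is built on the following idea. Take the old contents and add decoy ones, mostly at positions that the new write has just set. With the right decoy probabilities, this word accounts for all the dependence between the old contents and the codeword of the binning scheme. It is also a much noisier view of both the old and the new contents than an actual read is. This lets us bound each write by Heegard's rate plus an affine term and a difference of two divergences. The extra terms cancel when we sum over the writes.

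Section II reviews related work. Section III defines the model and the achievable rates. Section IV proves the converse and the capacity theorems. Section V compares the capacity with earlier bounds, and Section VI concludes.

## II. OVERVIEW OF RELATED STUDIES

The noiseless capacity was studied in [1], [3], [4] and, for cells with more levels, in [5]. Heegard's general model [3] includes noise. He showed that his inner bound is tight in several instances, and the general case remained open; see [7]. Wom-codes that correct a given number of errors appear in [8], [9]. Polar codes for rewriting with random errors appear in [10], [11]. The capacity attained in [11] is that of a single write on a memory whose cells have independent states.

With two writes, our problem is a cognitive Z-interference channel. Liu, Marić, Goldsmith and Shamai [13] gave inner and outer bounds for such channels, which meet when the first link is noiseless. They also found that structured codebooks can beat plain binning. For broadcast channels, even Marton's more general binning bound can be suboptimal [14].

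Our proof follows the auxiliary receiver approach of Gohari and Nair [15], which was recently used to solve classes of sum-broadcast channels [16]. Choosing an auxiliary variable that creates conditional independence at the optimum is an idea from source coding [18], [19]. We also use the telescoping identity of Körner and Marton [17] and the two-point logarithmic Sobolev inequality [21]. The new ingredients are the decoy state, the inequalities that make it tight, and the cancellation across writes.

## III. BINNING GIVES AN EXPLICIT ACHIEVABLE REGION

All logarithms are natural. We write $h$ for the binary entropy, $d(\cdot\|\cdot)$ for the binary divergence, and $\operatorname{logit}a=\ln\frac a{1-a}$.

A $t$-write code on $n$ wits stores independent uniform messages $M_1,\dots,M_t$. If $M_j$ takes $v_j$ values, its rate is $R_j=(\ln v_j)/n$. The memory starts at $\mathbf X_0=\mathbf 0$. Encoder $j$ sees $\mathbf X_{j-1}$ and $M_j$, and writes $\mathbf X_j\ge\mathbf X_{j-1}$. Decoder $j$ sees only a *read* $\mathbf Y_j$ of $\mathbf X_j$. In a read, independently, each 0 is flipped with probability $\alpha$ and each 1 with probability $\beta$, where $0<\alpha,\beta<1/2$. Reading does not change the wits.

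The capacity region is the closure of the set of rate vectors attainable with error probability tending to zero. We call its points *achievable*. The sum capacity $C_t$ is the largest achievable value of $\sum_jR_j$.

A wit that is 1 with probability $a$ is read as 1 with probability $w(a)=\alpha+(1-\alpha-\beta)a$. We measure the noise by
$$\delta=\max\{\alpha,\beta\},\qquad \nu=\max\Big\{h(\delta),\ \frac\beta2\ln\frac{(1-\alpha)(1-\beta)}{\alpha\beta}\Big\}.$$
For symmetric errors, $\nu=h(\delta)$. Throughout we assume $t\ge2$ and $\nu\le0.0232$. This implies $\delta<0.0035$ and $6.6\,\delta\le\nu$.

We describe one write by a single wit with old value $S$ and new value $X$. Given $0\le e\le b<x<1$, put
$$u=\frac{1-x}{1-e},\qquad \sigma=1-\frac{(x-b)(1-e)}{x-e}.$$
Let $U$ be a bit with $\Pr(U=0)=u$. Let $\Pr(S=1\mid U=0)=e$ and $\Pr(S=1\mid U=1)=\sigma$. Let $X=S\vee U$, and let $Y$ be a read of $X$. Then $\Pr(S=1)=b$ and $\Pr(X=1)=x$. Define
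$$\begin{aligned}r(b,x,e)&=I(U;Y)-I(U;S)\\&=h(w(x))-h(b)+u\,[h(e)-h(w(e))]+(1-u)[h(\sigma)-h(\beta)],\end{aligned}\tag{1}$$
and $r(b,x)=\max_{0\le e\le b}r(b,x,e)$. A *schedule* is a sequence $0=x_0<x_1<\dots<x_t<1$, and its rates are $r_j=r(x_{j-1},x_j)$.

**Lemma 1 (Heegard's inner bound [3]):** For every schedule, $(r_1,\dots,r_t)$ is achievable.

**Proof:** For each write, draw an independent random codebook of $U$-words, with one bin of rate slightly above $I(U;S)$ for each message. The encoder finds a word in the message's bin that is jointly typical with the old contents, and writes the OR of the two. By induction, the old contents are typical with high probability, and they are independent of this codebook. This is all that the covering lemma [20, Lemma 3.3] requires. By the packing lemma [20, Lemma 3.1], the bin is decoded if the codebook has rate below $I(U;Y)$. ∎

We have $I(U;Y)-I(U;S)\le I(U;X|S)$. The choice $e=0$ gives $U=X$, and $H(X|Y)\le\nu$ by Fano's inequality. Hence
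$$H(X|S)-\nu\le r(b,x)\le H(X|S).\tag{2}$$

Next we identify the best $e$. Put $g_0=\exp(-d(1-\beta\|w(e)))$, and call $e$ *balanced* if $e=\sigma g_0$. For $b=0$, the value $e=0$ is balanced. For $b>0$, the quantity $e-\sigma g_0$ is negative at $e=0$ and positive at $e=b$, so a balanced $e\in(0,b)$ exists. From now on $e$ is balanced. Define $\rho$ by
$$e+(1-e)\rho=g_0,\qquad\text{equivalently}\qquad(1-e)\rho=(1-\sigma)g_0.\tag{3}$$
Then $0<\rho<1$. Let $G$ be obtained from $X$ by turning a 0 into a 1 with probability $\rho$. By (3), $\Pr(S=1\mid G=1,U)=\sigma$ for both values of $U$. Put
$$g=\Pr(G=1)=x+\rho(1-x),\qquad m=g-b,\qquad z=1-g.$$
Thus $b=\sigma g$, $m=(1-\sigma)g$ and $z=(1-\rho)(1-x)$. In particular, $1-\sigma\ge m\ge x-b$.

The number $\rho$ is close to $\alpha$. To see this, put
$$\kappa^*=\frac{\alpha}{(1-\beta)\rho},\qquad k_0=e+(1-e)\kappa^*\rho=\frac{w(e)}{1-\beta}.$$
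Since $\alpha\le w(e)<1-\beta$,
$$\ln\frac{g_0}{k_0}=\beta\ln\frac{(1-\beta)(1-w(e))}{\beta\,w(e)}\in(0,2\nu].$$
By (3), $1-\kappa^*=(1-k_0/g_0)/(1-\sigma)$. Therefore
$$0<1-\kappa^*\le2\nu/m.\tag{4}$$

Finally, define
$$A=\ln\frac1\rho-(1-\alpha-\beta)\big[\operatorname{logit}w(x)-\operatorname{logit}w(e)\big],\qquad B=\ln\frac{1-b}m,$$
and, for $b>0$,
$$\Gamma(s,\xi)=d(s\|e)+(\xi-s)\ln\frac1\rho-d(w(\xi)\|w(e)).$$

**Lemma 2:** If $b>0$, then $r(b,x)=r(b,x,e)=\Gamma(b,x)$. Moreover, $r$ is differentiable at $(b,x)$, and both $r$ and $\Gamma$ have gradient $(-B,A)$ there. If $b=0$, then $\partial r/\partial x=A$.

**Proof:** The function $\Gamma(s,\xi)$ is $h(w(\xi))-h(s)$ plus an affine function. So for any parameters $b',x',e'$, with corresponding $u',\sigma'$, equation (1) becomes
$$r(b',x',e')=\Gamma(b',x')-u'\,\Gamma(e',e')-(1-u')\,\Gamma(\sigma',1).$$
By data processing, $\Gamma(e',e')\ge0$, with equality at $e'=e$. Balance gives $\ln(1/\rho)=\operatorname{logit}\sigma-\operatorname{logit}e$ and $d(1-\beta\|w(e))=\ln(\sigma/e)$, whence $\Gamma(\sigma',1)=d(\sigma'\|\sigma)$.

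Thus $r(b',x',e)\le r(b',x')\le\Gamma(b',x')$ near $(b,x)$. The two outer functions are smooth and agree at $(b,x)$. So $r$ has the gradient of $\Gamma$, which is $(\operatorname{logit}b-\operatorname{logit}\sigma,\,A)=(-B,A)$.

For $b=0$, differentiate (1) and use the identity
$$d(1-\beta\|y)+(1-\alpha-\beta)\operatorname{logit}y=d(\alpha\|y)+h(\alpha)-h(\beta)\tag{5}$$
at $y=\alpha$. ∎

For a schedule, a subscript $j$ on any of these quantities refers to $(b,x)=(x_{j-1},x_j)$.

## IV. THE DECOY STATE BOUND

Fix $0<b<x<1$. For $0\le\kappa\le1$, define a bit $K_\kappa$ as follows. If $S=1$, then $K_\kappa=1$. If $S=0$, then $K_\kappa$ equals $G$ with probability $\kappa$ and equals 0 otherwise. The *decoy state* is $K=K_{1/2}$. Let $V$ be a read of $S$.

The bits $G,K_\kappa,Y,V$ are outputs of fixed channels with input $(S,X)$. Every law $q$ of $(S,X)$ with $S\le X$ therefore determines their laws. Let $P$ be the law from Section III. We write $D_q(E)$ for the divergence of the law of $E$ under $q$ from its law under $P$. The conditional divergence $D_q(E|F)=D_q(E,F)-D_q(F)$ is convex in $q$.

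For masses $p=(p_1,p_2)$ and numbers $f_1,f_2\ge0$, put
$$\operatorname{Ent}_p(f_1,f_2)=\inf_{a>0}\sum_{i=1}^2p_i\Big(f_i^2\ln\frac{f_i^2}a-f_i^2+a\Big).$$
This is concave in $p$. Suppose a value of $F$ is compatible with two values of $E$, and that the two pairs have masses $p_i$ under $P$ and $p_if_i^2$ under $q$. Then this value of $F$ contributes $\operatorname{Ent}_p(f_1,f_2)$ to $D_q(E|F)$.

Put $\gamma=4\nu/m$. We call $\theta\in(\gamma,1)$ *admissible* for $(b,x)$ if, for every $q$,
$$\theta\,[D_q(K)-D_q(V)]\le D_q(K|S),\tag{6}$$
$$(1-\theta)[D_q(K)-D_q(Y)]\le(1-\gamma)D_q(K|G).\tag{7}$$

**Theorem 1:** Given a schedule, let $\lambda_1,\dots,\lambda_t\ge0$ and $\theta_1,\dots,\theta_t$ satisfy

(a) $\lambda_jA_j=\lambda_{j+1}B_{j+1}$ for $j<t$, and $\lambda_tA_t=0$;

(b) $\theta_1=1$, and $\theta_j$ is admissible for $(x_{j-1},x_j)$ for $j\ge2$;

(c) $\lambda_1\theta_1\ge\lambda_2\theta_2\ge\dots\ge\lambda_t\theta_t$.

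Then every achievable rate vector satisfies $\sum_j\lambda_jR_j\le\sum_j\lambda_jr_j$.

**Proof:** In the first three steps we consider one write $j\ge2$ and drop the subscript.

*Step 1: an inequality for one wit.* Given $q$, let $s=q(S=1)$ and $\xi=q(X=1)$, and put
$$\Phi_\kappa(q)=I_q(X;K_\kappa|S)+D_q(S|K_\kappa).$$
We show that
$$\Gamma(s,\xi)\ \ge\ \Phi_{\kappa^*}(q)\ \ge\ \Phi_{1/2}(q)+(1-\gamma)D_q(K|G).\tag{8}$$

For the first inequality, take $\kappa=\kappa^*$ and let $k=q(K_\kappa=1)$. Under $P$, given $K_\kappa=1$, the odds of $S=1$ are $\sigma:\kappa(1-\sigma)$ for both values of $U$. Given $K_\kappa=0$, we have $S=0$. So $D_q(S|K_\kappa)$ is unchanged if the reference law $P$ is replaced by $P(\cdot\mid U=0)$. Under the latter law,
$$\Pr(S=1)=e,\qquad\Pr(K_\kappa=1\mid S=0)=\kappa\rho,\qquad\Pr(K_\kappa=1)=k_0.$$
The chain rule now gives
$$\Phi_\kappa(q)=d(s\|e)+(\xi-s)\,d(\kappa\|\kappa\rho)-d(k\|k_0).$$

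Put $\tilde\xi=\xi+\kappa\rho(1-\xi)$ and $\tilde\rho=\rho(1-\kappa)/(1-\kappa\rho)$. Then
$$\tilde\xi-k=(1-\kappa)(\xi-s),\qquad w(\xi)=(1-\beta)\tilde\xi,\qquad\ln\frac1\rho-d(\kappa\|\kappa\rho)=(1-\kappa)\ln\frac1{\tilde\rho}.$$
Hence $\Gamma(s,\xi)-\Phi_\kappa(q)=\Psi(k,\tilde\xi)$, where
$$\Psi(k,\tilde\xi)=d(k\|k_0)+(\tilde\xi-k)\ln\frac1{\tilde\rho}-d\big((1-\beta)\tilde\xi\,\big\|\,(1-\beta)k_0\big).$$
We claim that $\Psi\ge0$ for $0\le k\le\tilde\xi\le1$.

The function $\Psi$ is convex in $k$. Its minimum over $[0,1]$ is at a point $k_1$ that does not depend on $\tilde\xi$. If $\tilde\xi\le k_1$, then $\Psi(k,\tilde\xi)\ge\Psi(\tilde\xi,\tilde\xi)\ge0$ by data processing. If $\tilde\xi\ge k_1$, then $\Psi(k,\tilde\xi)\ge\Psi(k_1,\tilde\xi)$. The latter is concave in $\tilde\xi$ and nonnegative at $\tilde\xi=k_1$. At the other endpoint,
$$\Psi(k_1,1)=-\ln\big(k_0+(1-k_0)\tilde\rho\big)-d(1-\beta\|w(e))=0,$$
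because $(1-k_0)(1-\tilde\rho)=(1-e)(1-\rho)=1-g_0$. The claim follows.

For the second inequality in (8), let $c=2\kappa^*-1$. By (4), $1>c\ge1-\gamma>0$. The term $I_q(X;K_\kappa|S)$ is nondecreasing in $\kappa$, by data processing. The other term is
$$D_q(S|K_\kappa)=\operatorname{Ent}_{(b,\kappa m)}(f_1,f_2),\qquad f_1^2=\frac sb,\quad f_2^2=\frac{q(S=0,G=1)}m,$$
which is concave in $\kappa$. Since $\kappa^*=(1-c)/2+c$ and $K_1=G$,
$$\Phi_{\kappa^*}(q)-\Phi_{1/2}(q)\ge c\,[D_q(S|G)-D_q(S|K)]=c\,D_q(K|G).$$
The equality is the chain rule. Indeed, $K$ is produced from $(S,G)$ by a fixed channel, and $S\le K\le G$ gives $D_q(S|K,G)=D_q(S|K)$. This proves (8).

*Step 2: isolating affine terms.* Define
$$\Lambda(q)=r(b,x)+A(\xi-x)-B(s-b),\qquad\Lambda_1(q)=\mathbb E_q\ln\frac{P(K|S,X)}{P(K|S)},\qquad\Lambda_2=\Lambda-\Lambda_1.$$
All three are affine in $q$. By Lemma 2, $\Lambda$ is the tangent plane of $\Gamma$ at $(b,x)$, so
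$$\Gamma(s,\xi)=\Lambda(q)+D_q(S)-D_q(Y).$$
Also $\Lambda_1(q)=I_q(X;K|S)+D_q(K|S)$. Thus (8) reads
$$D_q(Y)-D_q(K)\le\Lambda_2(q)-(1-\gamma)D_q(K|G).$$
Suppose $q$ is the mean of a random law $q'$. Apply the last inequality to $q'$ and take expectations. Convexity and (7) give
$$\mathbb E\,[D_{q'}(Y)-D_{q'}(K)]\le\Lambda_2(q)-(1-\theta)[D_q(K)-D_q(Y)].\tag{9}$$

*Step 3: one write on $n$ wits.* Let $M$ be the message, and let $\mathbf S$ and $\mathbf X$ be the old and new contents under an arbitrary code. Produce $\mathbf K,\mathbf Y,\mathbf V$ from $(\mathbf S,\mathbf X)$ by memoryless channels. In this step, $i$ indexes the wits and $q_i$ is the law of $(S_i,X_i)$.

Divergences of vectors are taken from the product law $P^n$. For a further variable $T$, the symbol $D(\mathbf E|T)$ denotes the average, over $T$, of the divergence of the conditional law of $\mathbf E$. Telescoping the divergences of the vectors $(E_{\le i},F_{>i})$ gives the identity [17]
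$$D(\mathbf E|T)-D(\mathbf F|T)=\sum_i\big[D(E_i|T,E_{<i},F_{>i})-D(F_i|T,E_{<i},F_{>i})\big].\tag{10}$$

Since $I(M;\mathbf E)=D(\mathbf E|M)-D(\mathbf E)$, we have
$$I(M;\mathbf Y)=[D(\mathbf Y|M)-D(\mathbf K|M)]+[D(\mathbf K)-D(\mathbf Y)]+I(M;\mathbf K).\tag{11}$$
The message is independent of $\mathbf S$, so
$$I(M;\mathbf K)\le I(M;\mathbf K|\mathbf S)\le I(\mathbf X;\mathbf K|\mathbf S)=\sum_i\Lambda_1(q_i)-D(\mathbf K|\mathbf S).\tag{12}$$

Let $T_i=(K_{<i},Y_{>i})$. Given $(M,T_i)$, the bits $K_i$ and $Y_i$ are still produced from $(S_i,X_i)$ by the fixed channels. Apply (9) with $q$ the law of $(S_i,X_i)$ given $T_i$, and $q'$ its law given $(M,T_i)$. Average over $T_i$, sum over $i$, and use (10) on both sides. This gives
$$D(\mathbf Y|M)-D(\mathbf K|M)\le\sum_i\Lambda_2(q_i)-(1-\theta)[D(\mathbf K)-D(\mathbf Y)].\tag{13}$$

Similarly, (10) and (6) give
$$\begin{aligned}\theta[D(\mathbf K)-D(\mathbf V)]&\le\sum_iD(K_i|S_i,K_{<i},V_{>i})\\&\le\sum_iD(K_i|\mathbf S,K_{<i},V_{>i})=D(\mathbf K|\mathbf S).\end{aligned}\tag{14}$$
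Here each conditional law of $K_i$ is compared with $P(K|S=S_i)$. The second inequality holds by convexity. The equality holds because $\mathbf V$ is independent of $\mathbf K$ given $\mathbf S$.

Combining (11)–(14), we obtain
$$I(M;\mathbf Y)\le\sum_i\Lambda(q_i)+\theta\,[D(\mathbf V)-D(\mathbf Y)].\tag{15}$$

*Step 4: summing over the writes.* Let $\xi_j$ be the expected fraction of ones in $\mathbf X_j$. Let $nD_j$ be the divergence of $\mathbf Y_j$ from $n$ independent Bernoulli$(w(x_j))$ bits. The vector $\mathbf V$ of write $j$ has the same law as $\mathbf Y_{j-1}$, and the same reference law. So for $j\ge2$, (15) says
$$\tfrac1nI(M_j;\mathbf Y_j)\le r_j+A_j(\xi_j-x_j)-B_j(\xi_{j-1}-x_{j-1})+\theta_j(D_{j-1}-D_j).$$
For the first write, the affine function $r(0,\xi)+d(w(\xi)\|w(x_1))$ is the tangent of $r(0,\cdot)$ at $x_1$. Hence
$$\tfrac1nI(M_1;\mathbf Y_1)\le\tfrac1nI(\mathbf X_1;\mathbf Y_1)=r_1+A_1(\xi_1-x_1)-D_1.$$
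Multiply these inequalities by $\lambda_j$ and add them. The terms in $\xi_j-x_j$ cancel by (a). Each $D_j\ge0$ has a nonpositive coefficient by (c). Fano's inequality completes the proof. ∎

The proof uses nothing about encoder $j$ except that $\mathbf X_j\ge\mathbf X_{j-1}$ and that $M_j$ is independent of $\mathbf X_{j-1}$. The bound therefore also holds for randomized encoders that remember all earlier messages and reads.

### A. Determining the Parameters

**Lemma 3:** Let $\gamma<\theta<1$. Inequalities (6) and (7) hold for every $q$ if, respectively,
$$\nu\Big[\frac1b+\frac2m+\frac\theta{1-\theta}\Big(\frac2m+\frac2{m+2z}\Big)\Big]\le1,\tag{16}$$
$$\nu\Big[\frac1z+\frac2m+\frac{1-\theta}{\theta-\gamma}\Big(\frac2m+\frac2{m+2b}\Big)\Big]\le1.\tag{17}$$
In particular, $\theta=2/3$ is admissible if $\min\{b,m,z\}\ge9\nu$.

**Proof:** We use the bounds
$$\frac{(f_1-f_2)^2}{1/p_1+1/p_2}\le\operatorname{Ent}_p(f_1,f_2)\le(p_1+p_2)\,h\Big(\frac{p_1}{p_1+p_2}\Big)(f_1-f_2)^2.\tag{18}$$
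The lower bound follows from $f^2\ln(f^2/a)-f^2+a\ge(f-\sqrt a)^2$.

For the upper bound, scale so that $p_1+p_2=1$. By symmetry and continuity, assume $p_1<p_2$. The two-point logarithmic Sobolev inequality [21, Theorem A.2] states that
$$\operatorname{Ent}_p(f_1,f_2)\le\frac{p_1p_2\ln(p_2/p_1)}{p_2-p_1}(f_1-f_2)^2.$$
The coefficient is at most $h(p_1)$ exactly when $p_1^2\ln(1/p_1)\le p_2^2\ln(1/p_2)$. This holds because $a\ln(1/a)/(1-a)$ increases on $(0,1)$.

Now let $E$ be either $S$ or $G$, and let $\tilde E$ be a read of $E$. The pair $(E,K)$ takes three values. Order them so that the first two share the value of $K$ and the last two share the value of $E$. Their masses under $P$ are
$$(p_1,p_2,p_3)=\begin{cases}(b,\ m/2,\ m/2+z),&E=S,\\(z,\ m/2,\ m/2+b),&E=G.\end{cases}$$
Let their masses under $q$ be $p_if_i^2$. The square roots of the two likelihood ratios of $E$ are $f_1$ and a number $f'$ between $f_2$ and $f_3$.

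Apply the upper bound in (18) to each value of $\tilde E$, and then Fano's inequality:
$$D_q(E|\tilde E)\le H_P(E|\tilde E)(f_1-f')^2\le\nu\,\big(|f_1-f_2|+|f_2-f_3|\big)^2.$$
By the lower bound in (18) and Cauchy–Schwarz, for any $\tau>0$ this is at most
$$\nu\Big[\frac1{p_1}+\frac1{p_2}+\frac1\tau\Big(\frac1{p_2}+\frac1{p_3}\Big)\Big]\big(D_q(E|K)+\tau D_q(K|E)\big).$$
If the factor in front of the last parenthesis is at most 1, then
$$D_q(K)-D_q(\tilde E)=D_q(K|E)-D_q(E|K)+D_q(E|\tilde E)\le(1+\tau)D_q(K|E).$$

Taking $E=S$ and $1+\tau=1/\theta$ gives (6). Taking $E=G$ and $1+\tau=(1-\gamma)/(1-\theta)$ gives (7), because $D_q(\tilde G)\le D_q(Y)$. Indeed, $\tilde G$ can be obtained from $Y$ by replacing it, with probability $\rho$, by a fresh read of a 1.

Finally, let $\min\{b,m,z\}\ge9\nu$ and $\theta=2/3$. Then $\gamma\le4/9$, and the left sides of (16) and (17) are at most $25/27$ and $7/9$. ∎

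To satisfy condition (a) of Theorem 1, we need an estimate of $A$. It includes the case $b=0$.

**Lemma 4:** If $x-b\ge9.5\nu$ and $1-x\ge9.5\nu$, then $\alpha\le\rho\le1.28\alpha$ and
$$A=\ln\frac{1-x}m+\varepsilon,\qquad|\varepsilon|\le\frac{0.29\,\delta}x+\frac{1.01\,\delta}{1-x}+3.4\,\nu.$$

**Proof:** The bounds on $\rho$ follow from (4). By (3), $m/\rho=g(1-e)/g_0$. Together with (5), this gives
$$\varepsilon=\ln\frac g{w(x)}+\ln\frac{1-w(x)}{1-x}+(\alpha+\beta)\operatorname{logit}w(x)+[h(\alpha)-h(\beta)-J(e)],$$
where $J(e)=d(0\|e)-d(w(0)\|w(e))$. We bound the four terms in turn.

1. We have $0\le g-w(x)=(\rho-\alpha)(1-x)+\beta x\le0.28\delta+\delta x$, and $w(x)\ge(1-\delta)x$. So the first term lies in $[0,\ 0.29\delta/x+1.01\delta]$.

2. The second term is $\ln(1-\alpha+\beta x/(1-x))$, which has absolute value at most $1.01\delta/(1-x)$.

3. Both $w(x)$ and $1-w(x)$ are at least $\delta$. So the third term has absolute value at most $2\delta\ln(1/\delta)\le2\nu$.

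4. By (3), $e/(1-e)=\rho\sigma/(1-\sigma)\le\rho/m<1$, so $e<1/2$. The function $\varphi(a)=h(w(a))-h(a)$ is convex, and $J'(e)=e\varphi''(e)\ge0$. Hence
$$0\le J(e)\le J(\tfrac12)=h(\alpha)+\alpha\ln(1+\alpha-\beta)+(1-\alpha)\ln(1-\alpha+\beta)\le h(\alpha)+\delta.$$
So the last term has absolute value at most $\nu+\delta$.

Adding these bounds and using $6.6\delta\le\nu$ proves the lemma. ∎

### B. Capacity Characterization

**Theorem 2:** If $(t+1)\nu\le(\ln2)/10$, then
$$C_t=\max_{0=x_0<x_1<\dots<x_t<1}\ \sum_{j=1}^tr(x_{j-1},x_j).$$

**Proof:** By Lemma 1, $C_t\ge F:=\sum_jr_j$ for every schedule. We find a schedule to which Theorem 1 applies with all $\lambda_j=1$.

Let $N=t+1$ and $\mu=2/(3N)$, so that $\nu/\mu\le0.104$. Define the gaps $\pi_j=x_j-x_{j-1}$ for $j\le t$, and put $\pi_N=m_N=1-x_t$. Let $\Pi$ be the compact set of schedules whose $N$ gaps are all at least $\mu$. Lemma 4 applies on $\Pi$, and with Lemma 2 it gives
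$$\frac{\partial F}{\partial x_j}=\ln\frac{m_{j+1}}{m_j}+\varepsilon_j,\qquad1\le j\le t.$$

On $\Pi$ we have $x_j\ge j\mu$ and $1-x_j\ge(N-j)\mu$. Since $t\delta<0.011$, we also have $\delta\sum_{j\le t}1/j\le\delta\ln(1/\delta)\le\nu$. Thus
$$\sum_j|\varepsilon_j|\le1.3\,\nu/\mu+3.4\,t\nu<0.372.$$

Take a maximizer of $F$ on $\Pi$, and suppose that $\pi_i=\mu$ for some $i$. Then $m_i\le\mu+1.28\delta\le1.021\mu$. Some other gap satisfies $m_l\ge\pi_l\ge1/N=1.5\mu$. Moving mass from $\pi_l$ to $\pi_i$ keeps the schedule in $\Pi$. The derivative of $F$ in this direction telescopes, and it is at least
$$\ln\frac{m_l}{m_i}-\sum_j|\varepsilon_j|\ge\ln\frac{1.5}{1.021}-0.372>0.$$
This is a contradiction.

So the maximizer is interior and $\nabla F=0$ there. This is condition (a) with all $\lambda_j=1$. For $j\ge2$ we have $\min\{b_j,m_j,z_j\}\ge0.995\mu>9\nu$, so $\theta_j=2/3$ is admissible by Lemma 3. Theorem 1 gives $C_t\le F$ at this schedule. ∎

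**Theorem 3:** For every $t$ there is $\nu_t>0$ such that the following holds when $\nu\le\nu_t$. A vector with $\min_jR_j\ge\nu\ln^{t+1}(1/\nu)$ is achievable if and only if some schedule satisfies $R_j\le r(x_{j-1},x_j)$ for all $j$.

**Proof:** Sufficiency is Lemma 1. For necessity, fix such an achievable vector, and put $\ell=\ln(1/\nu)$ and $\mu=\nu\ell^t/(t+1)$. All asymptotic estimates below are for $\nu\to0$ and depend only on $t$.

For a schedule, let $\eta=\min_jr_j/R_j$. We must find a schedule with $\eta\ge1$. By (2), the schedule $x_j=j/(t+1)$ has $r_j\ge(2\ln2)/(t+1)-\nu$. Since $R_j\le\ln2$, it has $\eta\ge1/(t+1)$.

Conversely, whenever $\eta\ge1/(t+1)$, (2) gives
$$\min\{h(x_j-x_{j-1}),\,h(1-x_j)\}\ge r_j\ge\mu\ell>h(\mu),$$
so all gaps exceed $\mu$. Therefore $\eta$ attains its maximum over all schedules, at a schedule whose gaps exceed $\mu$.

At this schedule, zero lies in the convex hull of the gradients of those $r_j/R_j$ that equal $\eta$. Otherwise some direction would increase all of them. So there are $\lambda_j\ge0$, not all zero, that satisfy condition (a) and vanish unless $r_j=\eta R_j$.

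By Lemma 4, $\varepsilon_j=o(1)$, and so $A_j\le\ln(1/\mu)+o(1)\le\ell$. If $\lambda_{j+1}>0$, then (a) forces $A_{j+1}\ge0$. In that case Lemma 4 gives $z_{j+1}/m_{j+1}\ge1-o(1)$, and so
$$B_{j+1}=\ln(1+z_{j+1}/m_{j+1})\ge1/2.$$
In all cases, then, $\lambda_{j+1}\le2\ell\lambda_j$. Hence $\theta_j=(2\ell)^{1-j}$ satisfies condition (c).

For $j\ge2$, we have $\gamma_j=O(\ell^{-t})=o(\theta_j)$, and the left sides of (16) and (17) are $O(1/\ell)$. So condition (b) holds. Theorem 1 now gives
$$\sum_j\lambda_jR_j\le\sum_j\lambda_jr_j=\eta\sum_j\lambda_jR_j,$$
and therefore $\eta\ge1$. ∎

In particular, for small $\nu$ the largest rate that can be stored in each of the $t$ writes is $\max\min_jr_j$, with the maximum taken over schedules. This is the noisy counterpart of the $\langle v\rangle^t/n$ problem of [1], [2].

For two writes, the restriction on the rates can be removed.

**Theorem 4:** Let $t=2$ and $\alpha=\beta=\delta\le10^{-4}$. The capacity region is the closure of the set of nonnegative pairs that satisfy, for some $0<x_1<x_2<1$,
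$$R_1\le h(w(x_1))-h(\delta),\qquad R_2\le r(x_1,x_2).$$

**Proof:** Achievability is Lemma 1. The capacity region is convex by time sharing, so the pairs with $0<R_1<\ln2-h(\delta)$ are dense in it. Take such a pair, and choose $x_1=b\in(0,1/2)$ with $r_1=R_1$. Put $L=\ln(1/\delta)$. Then
$$0<A_1\le L,\qquad L\ge9.2,\qquad\nu\le0.00103,\qquad\nu L\le0.0095.$$
Below, quantities without a subscript refer to the second write.

Consider the interval of $x$ on which $0.9\le(1-x)/(x-b)\le1.1$. There $x-b$ and $1-x$ exceed $0.23$. Lemma 4 gives $|\varepsilon|\le0.005$ and $0\le\ln\frac m{x-b}\le0.001$. So $A>0$ at the left endpoint and $A<0$ at the right endpoint. Hence $r(b,\cdot)$ has an interior maximum $x_2$, where $A=0$.

At that point $|\ln(z/m)|\le0.006$. Since $m+z=1-b$,
$$0.498\le\frac m{1-b},\ \frac z{1-b}\le0.502.$$
It follows that $m,z\ge0.249$ and $B>0.68$.

Choose $(\lambda_1,\lambda_2)=(B,A_1)$ and $\theta_2=\theta=0.68/L\le0.074$. Conditions (a) and (c) hold. Also $\gamma\le0.153/L<\theta$, and the left side of (17) is at most $12.1\nu+31\nu L<1$. If $b\ge2\nu$, the left side of (16) is at most $0.51$. It remains to prove (6) when $b<2\nu$.

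In that case, let $k=P(K=1)=b+m/2\in[0.248,0.254]$ and $p=P(K=1|S=0)\ge0.249$. Given $q$, put $s=q(S=1)$ and $\Delta=(1-s)\big(q(K=1|S=0)-p\big)$. Then
$$q(K=1)-k=(1-p)(s-b)+\Delta.$$
Pinsker's inequality gives $D_q(K|S)\ge2\Delta^2$. Its refinement [22] states that
$$d(a\|y)\ge\frac{\ln((1-y)/y)}{1-2y}(a-y)^2\qquad(0<y<1/2).$$
Since $w(b)<0.0022$, this gives $D_q(V)\ge6(s-b)^2$. Bounding the divergence by the $\chi^2$ distance and using Cauchy–Schwarz,
$$D_q(K)\le\frac{((1-p)(s-b)+\Delta)^2}{k(1-k)}\le5.4\Big(\frac{0.565}6+\frac\theta2\Big)\Big(D_q(V)+\frac{D_q(K|S)}\theta\Big).$$
The factor in front of the last parenthesis is below $0.71$, which proves (6).

Theorem 1 now gives $BR_1+A_1R_2\le Br_1+A_1r_2$. Since $R_1=r_1$ and $A_1>0$, we conclude that $R_2\le r_2$. ∎

## V. PERFORMANCE COMPARISON

In this section the errors are symmetric. Theorem 2 covers $t=2$ at $\delta=3\times10^{-3}$, all $t\le7$ at $\delta=10^{-3}$, and all $t\le66$ at $\delta=10^{-4}$. We first compare the result with the noiseless capacity $\ln(t+1)$.

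**Corollary 1:** For fixed $t$ and $\delta\to0$,
$$C_t=\ln(t+1)-t\,h(\delta)+\delta\sum_{j=1}^t\Big(\frac{3j}{t+1}-1\Big)\ln j+o(\delta).$$

**Proof:** All estimates are uniform on the set $\Pi$ from the proof of Theorem 2, which contains a maximizer. By (4), $\rho/\delta\to1$. By (3), $e=a\delta$ with $a=b/(x-b)+o(1)$. For $b>0$ we have
$$h(e)+h(\delta)-h(w(e))=\delta\,[(1+a)\ln(1+a)-a\ln a]+o(\delta),$$
$$(1-u)h(\sigma)=x\,h(b/x)-ue\ln(x/b)+o(\delta).$$
Substituting into (1) gives
$$r(b,x)=H(X|S)-h(\delta)+\delta\Big[(1-2x)\ln\frac{1-x}x+(1-x)\ln\frac x{x-b}\Big]+o(\delta),$$
and this also holds for $b=0$. The terms $H(X|S)$ sum to the entropy of $(\pi_1,\dots,\pi_{t+1})$, whose unique maximum is at $x_j=j/(t+1)$. Evaluating the brackets there gives the result. ∎

Thus, to first order, each write pays the redundancy $h(\delta)$ on all $n$ wits, including those that were already 1 before the write.

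*Example 1:* For two writes, Corollary 1 gives
$$C_2=\ln3-2h(\delta)+\delta\ln2+o(\delta).$$
Compare this with the outer bound of [13, Theorem 1]. In that bound, take the conditioning auxiliary variable to be constant and the other to be $X_2$. Let $(X_1,X_2)$ be uniform on its three possible values. The bound then allows the sum rate
$$I(X_2;Y_2)+I(X_1;Y_1|X_2)\ge\ln3-\tfrac53h(\delta).$$
So it leaves a gap already in the leading term of the loss due to noise. Theorem 2 closes this gap exactly.

## VI. CONCLUSION

We determined the capacity of a write-once memory with small read noise. The results give the sum capacity under an explicit condition on the noise, the equal-rate capacity and almost all of the capacity region for every number of writes, and the entire region for two writes with symmetric errors. In these ranges, coordinating the codebooks of different writes gives no gain over Heegard's independent binning. His rates are therefore the right target for practical error-correcting wom-codes.

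The argument does not cover large noise. For three or more writes, it also does not determine the boundary where some rate is nearly zero. Whether Heegard's bound is tight in those cases remains open, as does the case of multilevel cells.
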